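\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Iterated torsors and existential closedness\\ in the theory of $\F_q((t))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The naive axiom system for $\F_q((t))$ is incomplete because of the additive
polynomial $\psi=X_0^p-X_0+tX_1^p+\ldots+t^{p-1}X_{p-1}^p$. We study systems in
which equations $\psi(X)=a$ are iterated, each right hand side being an
arbitrary polynomial in free unknowns and in the earlier solutions. We give a
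recursive theory $T$, true in $\F_q((t))$, such that solvability of these systems
descends along every extension of models of $T$. There is no restriction on the
dimension, the degrees or the characteristic, and local uniformization is not
used. The proof rests on a theorem about Cartier operators which holds for
every place of a function field. This is a partial result: the model
completeness and the decidability of $\F_q((t))$ are not settled.
\end{abstract}

\section{Introduction}

\subsection{From tame fields to $\F_q((t))$}
In [K2], Kuhlmann uses the Ax--Kochen--Ershov principle for tame fields to
replace arbitrary places of a function field by Abhyankar places. He deduces that
a perfect large field $K$ is existentially closed in every extension with a
$K$-rational place, and asks whether perfectness is needed. The assertion for all
large fields is called (R4) in [ADF]; see [KK] for a recent discussion. The
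method of [K2] stops at perfect fields because no Ax--Kochen--Ershov principle is
available for fields like $\F_q((t))$.

The known obstacle is the additive polynomial
\[\psi(X)\;=\;X_0^p-X_0+tX_1^p+\ldots+t^{p-1}X_{p-1}^p\,.\]
Every element of $\F_p((t))$ is a value of $\psi$ modulo the valuation ring. In
[K1], a henselian defectless field with residue field $\F_p$ and value group a
$\Z$-group with least positive element $vt$ is constructed in which this fails.
The additive theory has since been studied in [DK], [O] and [R]. The existential
theory of $\F_q((t))$ is decidable if $t$ is not named [AF1]. With $t$ it is
decidable under resolution of singularities [DS], and already under (R4) [ADF].
Some $\forall\exists$-fragments are treated in [AF2].

One would like to know that $\F_q((t))$ is model complete when $t$ is named,
that is, that solvability of {\it every} polynomial system descends along every
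extension of models. We have not been able to prove this, nor (R4). We prove
descent for the systems obtained by iterating $\psi$ with arbitrary nonlinear
right hand sides. So this iteration produces no counterexample to model
completeness.

\subsection{Towers}
Let $q$ be a power of the prime $p$, and fix $\theta\in\F_q$ of trace $1$ over
$\F_p$. We use the language of rings with a predicate for the valuation ring and
constants for $t$ and the elements of $\F_q$. We write $\cO$ and $\cM$ for the
valuation ring and its maximal ideal. Our first axiom scheme is:

\medskip\noindent
{\bf (T1)} {\it $(K,v)$ is a henselian defectless field of characteristic $p$
which contains $\F_q$ and has residue field $\F_q$, and $vK$ is a $\Z$-group with
least positive element $1=vt$.}

\medskip\noindent
It implies that every $x\in K$ can be written uniquely as
$x=\sum_{j=0}^{p-1}t^j\lambda_j(x)^p$ (see Section~\ref{sectop}). An additive
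endomorphism $\Lambda$ of a vector space over a field is a {\bf Cartier operator}
if $\Lambda(c^py)=c\Lambda(y)$ for all scalars $c$ and vectors $y$. The Cartier
operators on $K^n$ are the maps $y\mapsto\sum_jM_j\lambda_j(y)$, with matrices
$M_j$ and with $\lambda_j$ applied to each coordinate. So we can quantify over
them. The theory $T$ consists of (T1) and the following axioms.

\medskip\noindent
{\bf (T2)} {\it For every $a$ there is exactly one $\rho(a)\in\F_p$ such that
$a-\rho(a)\theta$ is a value of $\psi$.}

\smallskip\noindent
{\bf (T3)} {\it For every Cartier operator $\Lambda$ on $K^n$ and every $a\in K^n$
there are $y,g_1,\ldots,g_n\in K^n$ such that $\cB=\sum_i\cO g_i$ satisfies
$\cB\subseteq\Lambda(\cB)$ and $y-\Lambda y-a\in\cB$.}

\smallskip\noindent
{\bf (T4)} {\it Every nonempty definable subset of $vK$ which is bounded from above
has a maximum. (Parameters from the field are allowed.)}

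\medskip\noindent
This theory is recursive. It holds in $\F_q((t))$ and in the henselization
$\F_q(t)^h$, by Lemma~\ref{models} below.

A {\bf tower} over $K$ is a system
\begin{equation}\label{tower}
\psi(X^{(i)})\;=\;a_i(U,X^{(1)},\ldots,X^{(i-1)})\quad(1\le i\le r),\qquad
U_1,\ldots,U_m\in\cO .
\end{equation}
Here $U=(U_1,\ldots,U_n)$ and the $p$-tuples $X^{(i)}$ are unknowns,
$0\le m\le n$, and the $a_i$ are arbitrary polynomials over $K$. Our main result
is:

\begin{theorem}\label{MT}
Let $K\subseteq L$ be models of $T$. Every tower over $K$ which has a solution in
$L$ has a solution in $K$.
\end{theorem}

Nothing is assumed about $L|K$; in particular, the value group may grow. Note
that $\rho(b)=c$ can be written as one more equation of a tower. Hence for
polynomials $b_1,\ldots,b_s$ over $K$, the vector $(\rho(b_1),\ldots,\rho(b_s))$
takes the same values on the $L$-solutions of a tower as on its $K$-solutions.

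The kernel $G$ of $\psi$ is a smooth connected unipotent group of dimension $p-1$.
In geometric terms we obtain:

\begin{corollary}\label{geom}
Let $K\subseteq L$ be models of $T$, and let
$V=V_r\to\ldots\to V_1\to V_0=\mathbb A^n_K$ be a sequence of $G$-torsors. If
$V(L)\ne\emptyset$, then $K$ is existentially closed in the function field $K(V)$.
\end{corollary}

A {\bf tower formula} is a formula stating that a system (\ref{tower}) is solvable,
where the coefficients of the $a_i$ are polynomials in $t$ and the free variables.
It is existential, and the theorem says that it is also universal.

\begin{corollary}\label{univ}
a) Every tower formula is equivalent modulo $T$ to a universal formula, which can
be computed from it.

b) Let $\sigma$ be the existential or the universal closure of a Boolean
combination of tower formulas and quantifier free formulas. Then $\sigma$ holds in
$\F_q(t)^h$ if and only if it holds in $\F_q((t))$.

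c) If (R4) holds, then the truth of such sentences in $\F_q((t))$ is decidable.
\end{corollary}

\begin{remark}
The shape of the equations is essential for our proof. If a single equation
$Y^p=a(U)$ were allowed, the theorem would be equivalent to the model completeness
of $T$. Indeed, every existential formula is equivalent to the solvability of one
equation $f(U)=0$, and $f=0$ holds if and only if $tf^p$ is a $p$-th power.
\end{remark}

\subsection{A substitute for the tame hull}
In [K2], a valued function field is first enlarged to a tame field. We cannot do
this here, as $t$ must not become a $p$-th power. Instead, we construct a field
which is a union of henselized Abhyankar function fields and yet solves all
equations that we need.

Let $K\subseteq L$ be models of $T$. A henselian intermediate field $E$ will be
called {\bf good} (over $K$) if

\smallskip
(G1) $vE$ is a $\Z$-group and $E=\sum_{j=0}^{p-1}t^jE^p$,

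(G2) for every $a\in E$, the equation $\psi(X)=a-\rho(a)\theta$ has a solution in $E$,

(G3) $(K,v)$ is existentially closed in $(E,v)$.

\begin{theorem}\label{good}
Let $K\subseteq L$ be models of $T$ with $K$ countable, and take
$\gamma_1,\ldots,\gamma_k\in vL$. Then some elementary extension of $L$ contains a
good field $E$ with $\gamma_1,\ldots,\gamma_k\in vE$.
\end{theorem}

A good field need not contain any prescribed element of $L$. To use it, we show
that a failure of Theorem~\ref{MT} would be witnessed by finitely many elements of
$L$ of which only the leading terms matter.

\subsection{The key ingredient for the construction}
Theorem~\ref{good} is derived from the following result, in which the valuation of
the function field is arbitrary.

\begin{theorem}\label{cartier}
Let $K$ be a model of $T$, $F|K$ an algebraic function field, and $v$ any extension
of the valuation to $F$. Let $\Lambda$ be a Cartier operator on the $F$-vector
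space $F$ such that $p\,v(\Lambda y)\ge vy$ for all $y\in F$. Then for every
$a\in F$ there is $y\in F$ with $v(y-\Lambda y-a)\ge0$.
\end{theorem}

The proof combines two known ideas. One is Anderson's observation that Cartier
operators contract degrees [A]. The other is the stabilization of the images of a
Cartier operator, due in general to Gabber (see [BB]), which is what (T3) records.
We include proofs of the simple cases that we use.

\section{Some preliminaries}

\subsection{Valuation theory}
We need two standard facts on valued fields; cf.\ [K2], [K4]. First, if the values
of $s_1,\ldots,s_d$ are rationally independent over $vK$, then the $s_i$ are
algebraically independent over $K$. The valuation of $K(s_1,\ldots,s_d)$ is then
determined by these values, which may be prescribed freely. Its value group is
$vK\oplus\bigoplus_i\Z vs_i$, and its residue field is that of $K$. Second, an
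embedding of a valued field in a henselian field extends to its henselization.

We also use Kuhlmann's Generalized Stability Theorem [K3] in the following form.

\begin{theorem}\label{stab}
If $K$ is defectless and $vs_1,\ldots,vs_d$ are rationally independent over $vK$,
then the henselization $K(s_1,\ldots,s_d)^h$ is defectless. In particular, it has
no proper finite immediate extension.
\end{theorem}

An extension of $\Z$-groups with the same least positive element is elementary,
and its quotient is torsion free and divisible.

\subsection{The operators $\lambda_j$}\label{sectop}
Let $K$ satisfy (T1). As $K$ is henselian and defectless, with perfect residue field
and $(vK:pvK)=p$, every finite subextension of $K^{1/p}|K$ has degree at most $p$.
Hence $1,t,\ldots,t^{p-1}$ is a basis of $K|K^p$. Its values are distinct modulo
$pvK$, so
\begin{equation}\label{vlambda}
vx\;=\;\min_j\,\bigl(j+p\,v\lambda_j(x)\bigr).
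\end{equation}
The maps $\lambda_j$ are additive. They are compatible with extensions of fields
satisfying (T1), and they preserve good subfields. We write $C=\lambda_0$. Then
\begin{equation}\label{psiC}
\psi(\lambda_0(z),\ldots,\lambda_{p-1}(z))\;=\;z-Cz .
\end{equation}
So the values of $\psi$ are the elements $z-Cz$. We set
\[N\;=\;N(K)\;=\;\{z\in K\mid Cz=z\}.\]
If (T2) holds, then $\rho$ is additive and compatible with extensions of models.

\begin{lemma}\label{basic}
Let $K$ satisfy (T1).

a) For all $z$ we have $vz\ge\min\{0,v(z-Cz)\}$. In particular, $N\subseteq\cO$.

b) For every $y\in\cM$ there is $z$ with $z-Cz=y$ and $vz\ge vy$.

c) Let $E\supseteq\F_q(t)$ be a henselian subfield of $K$ such that $vE$ is a
$\Z$-group. If $0\ne x\in N$ and $vx\in vE$, then there is $x'\in N\cap E$ with
$v(x-x')>vx$.
\end{lemma}
\begin{proof}
a) If $vz<0$, then $v(Cz)>vz$ by (\ref{vlambda}).

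b) By Hensel's Lemma there is $Y\in\cM$ with $Y^p-Y=y$. Take $z=Y^p$.

c) We have $x=x^p+\sum_{j\ge1}t^j\lambda_j(x)^p$. If $vx=0$, then (\ref{vlambda})
shows that the residue of $x$ lies in $\F_p$, and we take $x'\in\F_p\subseteq N$.

If $vx>0$, then (\ref{vlambda}) gives $vx=j+p\gamma$ with $1\le j<p$. Here
$\gamma\in vE$ because $vK/vE$ is torsion free. The residue field is perfect and
contained in $E$, so there is $w\in E$ with $v(x-t^jw^p)>vx$. By Hensel's Lemma
there is $x'\in\cM\cap E$ with $x'=(x')^p+t^jw^p$. Then $Cx'=x'$ and $v(x-x')>vx$.
\end{proof}

In every henselian field containing $\F_q(t)$ with residue field $\F_q$, we have:
\begin{equation}\label{integral}
\mbox{every element of $\cO$ is of the form $\psi(X)+c\theta$ with $c\in\F_p$.}
\end{equation}
Indeed, the elements of $\cM$ and the elements of $\F_q$ of trace $0$ are of the
form $X_0^p-X_0$.

\begin{lemma}\label{models}
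Every field which satisfies (T1) and has value group $\Z$ is a model of $T$.
\end{lemma}
\begin{proof}
(T4) is clear. For (T2), note that $a-C^ia$ is a value of $\psi$, and that
$C^ia\in\cO$ for large $i$. So $\rho(a)$ exists by (\ref{integral}). In the
completion $\F_q((t))$, the trace of the constant coefficient vanishes on the
values of $\psi$ and is $1$ on $\theta$. This gives uniqueness.

For (T3), choose $k$ so large that $\cB_0=t^{-k}\cO^n$ contains $a$ and
$\Lambda(\cB_0)\subseteq\cB_0$. This is possible by (\ref{vlambda}). The sets
$\cB_i=\Lambda^i(\cB_0)$ form a decreasing chain of $\cO$-modules. The $K$-span of
$\cB_i$ is $\Lambda^i(K^n)$. For $i\ge n$ this is a fixed subspace $W$, and
$\Lambda(W)=W$.

Take a basis $e_l$ of $W$ and $w_l\in W$ with $\Lambda w_l=e_l$. Put
$\cB'=t^{k'}\sum_l\cO e_l$. For large $k'$ we have $\cB'\subseteq\cB_n$, and
$c^pw_l\in\cB'$ for all $c\in t^{k'}\cO$. Since $\Lambda(c^pw_l)=ce_l$, it follows
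that $\cB'\subseteq\Lambda(\cB')$. Thus $\cB'\subseteq\cB_i$ for all $i$. As
$\cB_n/\cB'$ has finite length, $\cB_i=\cB_{i+1}$ for some $i$.

The module $\cB=\cB_i$ is generated by $n$ elements, and
$y=a+\Lambda a+\ldots+\Lambda^{i-1}a$ satisfies $y-\Lambda y-a=-\Lambda^ia\in\cB$.
\end{proof}

\subsection{Cartier operators on function fields}
The next lemma is a form of Anderson's argument [A].

\begin{lemma}\label{anderson}
Let $F|K$ be a finitely generated extension with $[K:K^p]<\infty$, and $\Lambda$ a
Cartier operator on $F$. Then every $a\in F$ lies in a finite dimensional
$K$-subspace $V$ of $F$ with $\Lambda(V)\subseteq V$.
\end{lemma}
\begin{proof}
Choose $R=K[x_1,\ldots,x_k]$ with quotient field $F$. Let $S$ be the finite set of
all products $bx^\alpha$, where $b$ runs through a basis of $K|K^p$ and
$0\le\alpha_i<p$. It generates $R$ over $R^p$. Hence there is $0\ne h\in R$ with
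$ha\in R$ and $h\Lambda(R)\subseteq R$. The Cartier operator
$\Lambda'(f)=h^2\Lambda(h^{-2}f)=h\Lambda(h^{p-2}f)$ maps $R$ to $R$.

Let $R_d$ be the $K$-span of the monomials of degree at most $d$, and choose $c$
with $\Lambda'(S)\subseteq R_c$. Every $f\in R_d$ is a sum of elements $sg^p$ with
$s\in S$ and $g\in R_{\lfloor d/p\rfloor}$. Therefore
$\Lambda'(R_d)\subseteq R_{\lfloor d/p\rfloor+c}\subseteq R_d$ if $d\ge2c$. Take
$V=h^{-2}R_d$ with $d$ large.
\end{proof}

\subsection{Polynomial maps between abelian groups}
If an abelian group $H$ acts on a set $Y$ and $f$ maps $Y$ to an abelian group, we
write $\Delta_hf(y)=f(y+h)-f(y)$ for $h\in H$. A map defined on $H$ itself is
called {\bf polynomial} if for some $D$ all its $(D+1)$-fold differences vanish.
Constant maps and additive maps are polynomial. Polynomial maps are closed under
sums and under composition with additive maps on either side. By the Leibniz rule
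for differences, those with values in a ring are also closed under products.

The following is the usual polarization argument.

\begin{lemma}\label{top}
Let $H$ act simply transitively on the fibers of a surjection $Y\to Y'$. Let
$f:Y\to\F_p$ be a nonzero map such that for some $D$, all $(D+1)$-fold differences
of $f$ vanish. Take $D\ge0$ minimal. Then
$\Delta_{h_1}\cdots\Delta_{h_D}f(y)$ defines a nonzero function on $Y'\times H^D$
which is additive in each $h_i$.
\end{lemma}
\begin{proof}
The expression is not identically zero, by minimality of $D$. It is invariant under
$y\mapsto y+h$, since one further difference vanishes. For the same reason, the
identity $\Delta_{h+h'}=\Delta_h+\Delta_{h'}+\Delta_h\Delta_{h'}$ gives additivity.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{cartier}}
Take $V$ as in Lemma~\ref{anderson}. The restriction of $\Lambda$ is a Cartier
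operator on this finite dimensional $K$-vector space. By (T3) there are $y\in V$ and
a module $\cB=\sum_i\cO_Kg_i\subseteq V$ with $\cB\subseteq\Lambda(\cB)$ and
$y-\Lambda y-a\in\cB$.

It suffices to show that $\cB\subseteq\cO_F$. We may assume that $\cB\ne0$. Choose
$i$ such that $\gamma=vg_i$ is minimal. Then all elements of $\cB$ have value at
least $\gamma$. Writing $g_i=\Lambda b$ with $b\in\cB$, we find
$p\gamma\ge vb\ge\gamma$. Hence $\gamma\ge0$. \qed

\subsection{Proof of Theorem~\ref{good}}
Let $\Gamma$ be the relative divisible hull of $vK+\sum_i\Z\gamma_i$ in $vL$. It is
a $\Z$-group, and $\Gamma/vK$ is a $\Q$-vector space of some finite dimension $d$.
We call a valued field {\bf monomial} if it has the form $K(s_1,\ldots,s_d)^h$,
where the values $vs_i$ lie in $\Gamma$ and form a $\Q$-basis of $\Gamma/vK$. Such
fields exist. They are abstract extensions of $K$, not subfields of $L$. We regard
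$\Gamma$ as a subgroup of the divisible hull of their value group.

\begin{lemma}\label{mono}
Let $F$ be monomial and $F'|F$ a finite extension such that $[F':F]=(vF':vF)$ and
$vF'\subseteq\Gamma$. Then $F'$ is monomial.
\end{lemma}
\begin{proof}
The residue field of $F'$ is $\F_q$. The group $vF'/vK$ is finitely generated and
torsion free of rank $d$. Choose $s'_1,\ldots,s'_d\in F'$ whose values form a
$\Z$-basis of it. The field $F'$ is the henselization of a function field of
transcendence degree $d$ over $K$, which we may take to contain the $s'_i$. So $F'$
is a finite immediate extension of $K(s'_1,\ldots,s'_d)^h$. By Theorem~\ref{stab},
the two fields are equal.
\end{proof}

A monomial field $F=K(s)^h$ is separable algebraic over $K(s)$. Hence the elements
\begin{equation}\label{basis}
t^js^\alpha\qquad(0\le j,\alpha_1,\ldots,\alpha_d<p)
\end{equation}
form a basis of $F|F^p$. The same holds for every field between $K(s)$ and $F$.
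Their values are distinct modulo $pvF$.

\begin{lemma}\label{stepA}
Let $F$ be monomial and $n$ a positive multiple of $p$. Then there is a monomial
extension $F'$ such that $vF'/vK=\frac1n(vF/vK)$ and
$F\subseteq\sum_jt^j(F')^p$.
\end{lemma}
\begin{proof}
Choose integers $m_i$ with $vs_i-m_i\in n\Gamma$, and adjoin an $n$-th root of each
$s_it^{-m_i}$. The degree of this extension is at most $n^d$, and the values of the
roots generate a subgroup of $\Gamma$ of index $n^d$ over $vF$. So Lemma~\ref{mono}
applies. Since $s_i\in t^{m_i}(F')^p$, the last assertion follows from the basis
(\ref{basis}).
\end{proof}

\begin{lemma}\label{stepB}
Let $F$ be monomial and $a\in F$. Then there is a monomial extension $F'$ in which
$\psi(X)=a-c\theta$ has a solution for some $c\in\F_p$.
\end{lemma}
\begin{proof}
By (\ref{integral}), it suffices to achieve $v(a-\psi(X))\ge0$. Write each element
of the function field $K(s,a)$ as $y=\sum_{j,\alpha}t^js^\alpha y_{j,\alpha}^p$, and
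set $\Lambda y=y_{0,0}$. This is a Cartier operator with $p\,v(\Lambda y)\ge vy$. By
Theorem~\ref{cartier}, there is $y$ such that $b=y-\Lambda y-a$ has value at least
$0$. Put
\[X_j=y_{j,0}\qquad\mbox{and}\qquad
w=\sum_{j}\sum_{\alpha\ne0}t^js^\alpha y_{j,\alpha}^p\,.\]
Then $\psi(X)=y-w-\Lambda y$, that is,
\[a-\psi(X)\;=\;w-b .\]
If $vw\ge0$, we can take $F'=F$.

Assume that $vw<0$. Since only terms with $\alpha\ne0$ occur in $w$, we have
$vw\notin pvF+\Z$. As $\Gamma$ is a $\Z$-group, there is $j\in\{0,\ldots,p-1\}$ with
$vw-j\in p\Gamma$. We adjoin to $F$ a root $Y$ of
\[Y^p-Y=w\quad\mbox{if } j=0,\qquad\qquad t^jY^p=w\quad\mbox{if } j>0 .\]
In both cases $p\,vY=vw-j$, so $vY\in\Gamma\setminus vF$. Thus $F'=F(Y)$ has degree
and ramification index $p$ over $F$, and it is monomial by Lemma~\ref{mono}.
Replacing $X_j$ by $X_j+Y$ adds $w$ to $\psi(X)$. We obtain $a-\psi(X)=-b$.
\end{proof}

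Monomial fields are countable. So we can build a chain
$F_0\subseteq F_1\subseteq\ldots$ of monomial fields by applying the last two lemmas
alternately. We do this in such a way that Lemma~\ref{stepA} is applied with
$n=p\cdot i!$ for every $i$, and Lemma~\ref{stepB} to every element of every $F_i$.
The union $E$ is henselian and has value group $\Gamma$. It satisfies (G1), and
every $a\in E$ is a value of $\psi$ modulo $\F_p\theta$.

Let $K^*$ be an $\aleph_1$-saturated elementary extension of $K$. As $vK$ is an
elementary subgroup of the countable group $\Gamma$, there is an embedding of
$\Gamma$ in $vK^*$ over $vK$. Every monomial field $K(s)^h$ then embeds in $K^*$ over
$K$: send the $s_i$ to elements with the corresponding values. Hence $K$ is
existentially closed in each $F_i$, and therefore in $E$. This is (G3).

In the same way, each $F_i$ embeds in $L$ over $K$, inducing the inclusion
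$vF_i\subseteq\Gamma\subseteq vL$ on the value groups. Choose $c_l\in E$ with
$vc_l=\gamma_l$ for $1\le l\le k$. By the compactness theorem, $E$ embeds over $K$ in
an elementary extension $L^*$ of $L$ in such a way that each $c_l$ has value
$\gamma_l$. The uniqueness in (T2), applied in $L^*$, now shows that (G2)
holds. \qed

\subsection{Proof of Theorem~\ref{MT}}
Suppose that the tower (\ref{tower}) has a solution in $L$ but none in $K$. Passing
to a countable elementary substructure of the pair $(L,K)$ which contains the
coefficients, we may assume that $K$ is countable.

By (\ref{psiC}), we can replace each tuple $X^{(i)}$ by the single unknown
$z_i=\sum_jt^j(X^{(i)}_j)^p$. The equations become
\[z_i-Cz_i\;=\;a_i(u,z_1,\ldots,z_{i-1}),\]
where $a_i$ is now a polynomial in $u$ and the $\lambda_j(z_l)$, $l<i$. Choose
$b\in L^\times$ such that the group $A=\cO_L^m\times(b\cO_L)^{n-m}$ contains the
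$u$-part of a solution. Write $N=N(L)$. For $0\le i\le r$, let $Y_i$ be the set of all
$(u,z_1,\ldots,z_i)\in A\times L^i$ such that
\[z_l-Cz_l\;=\;a_l-\rho(a_l)\theta\qquad(1\le l\le i),\]
with $a_l$ evaluated at $(u,z_1,\ldots,z_{l-1})$. Let $Y_{-1}$ be a point.

By (T2), the projections $Y_i\to Y_{i-1}$ are surjective. The group $H_i$ acts simply
transitively on their fibers, where $H_0=A$ and $H_i=N$ for $i\ge1$. By induction,
(\ref{vlambda}) and Lemma~\ref{basic}\,a) show that the values of the coordinates of
points of $Y_i$ are bounded from below.

Choose an $\F_p$-linear map $\sigma:L\to L$ with
$\sigma(a)-C\sigma(a)=a-\rho(a)\theta$ for all $a$. It need not be definable. The
recursion $z_l=\sigma(a_l)+h_l$ defines bijections
\[\Pi_i:\;A\times N^i\longrightarrow Y_i\,,\qquad
(u,h_1,\ldots,h_i)\longmapsto(u,z_1,\ldots,z_i).\]
The coordinates of $\Pi_i$ are polynomial maps, because $\sigma$ and the $\lambda_j$
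are additive. Under $\Pi_i$, the action of $H_i$ is translation in the last factor.

We consider functions $f:Y_i\times J_1\times\ldots\times J_k\to\F_p$, where each
$J_l$ is $A$ or $N$. We call $f$ a {\bf witness of level $i$} if the following hold.

\begin{enumerate}
\item[(W1)] $f$ is definable in $L$ with parameters, is not identically zero, and is
additive in each of the last $k$ arguments.
\item[(W2)] $f$ becomes a polynomial map when $Y_i$ is parametrized by $\Pi_i$.
\item[(W3)] There is $\beta\in vL$ such that $f$ agrees on any two points whose
coordinates differ by elements of value at least $\beta$.
\item[(W4)] If $L^*$ is an elementary extension of $L$ and $E\subseteq L^*$ is good,
then $f$, interpreted in $L^*$, vanishes at all points of its domain with
coordinates in $E$.
\end{enumerate}

\begin{lemma}\label{witness}
There is a witness of level $-1$.
\end{lemma}
\begin{proof}
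We first show that
\[f\;=\;\prod_{l=1}^r\bigl(1-\rho(a_l)^{p-1}\bigr)\]
is a witness of level $r$, with $k=0$. It is nonzero exactly at those points of $Y_r$
which solve the tower. This gives (W1). It also gives (W4), since by (G1) and (G3) a
solution in a good field would yield a solution in $K$. Property (W2) holds because
$\rho$ is additive. By (\ref{vlambda}), the functions $a_l$ are uniformly continuous
on bounded sets. Since $\rho$ vanishes on $\cM$ by Lemma~\ref{basic}\,b), we obtain
(W3).

Now let $f$ be a witness of level $i\ge0$. By (W2), we can apply Lemma~\ref{top} to
the action of $H_i$ on the first argument. We obtain a nonzero function
\[f':\;Y_{i-1}\times J_1\times\ldots\times J_k\times H_i^D\longrightarrow\F_p\,.\]
Its value at a point is computed by lifting the first argument to any $y\in Y_i$ and
taking an alternating sum of values of $f$ at the points $y+\sum_{l\in I}h_l$, for
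$I\subseteq\{1,\ldots,D\}$. This description is first order, so it remains valid in
elementary extensions. It shows (W1) for $f'$. Using the lift provided by $\Pi_i$,
with last parameter $0$, we obtain (W2).

If $i=0$, we always use the lift $0\in A$, and (W3) and (W4) are immediate. Let
$i\ge1$. At two sufficiently close points of $Y_{i-1}$, the values of $a_i$ differ by
an element $e\in\cM$ of large value. Then $\rho(e)=0$, and by Lemma~\ref{basic}\,b)
the two points have lifts whose last coordinates differ by an element of value at
least $ve$. So (W3) passes to $f'$. Finally, by (G2), a point of $Y_{i-1}$ with
coordinates in a good field $E$ has a lift with coordinates in $E$. So (W4) passes
to $f'$ as well.

Descending induction on $i$ completes the proof.
\end{proof}

A witness of level $-1$ is a nonzero multi-additive function on a product of copies
of $A$ and $N$. By additivity, we can restrict each argument from $A$ to a single
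coordinate and keep the function nonzero. We arrive at a nonzero definable
multi-additive function
\[B:\;I_1\times\ldots\times I_k\longrightarrow\F_p\,,\]
where each $I_l$ is $\cO_L$, $b\cO_L$ or $N$, and which satisfies (W3) and (W4). If
$k=0$, then $B$ is a nonzero constant. This contradicts (W4), as good fields exist by
Theorem~\ref{good}. So assume that $k\ge1$.

By (W3) and additivity, $B$ vanishes as soon as one argument has value at least
$\beta$. Using (T4), we choose $x_1\in I_1$ of maximal value such that
$B(x_1,\,\cdot\,,\ldots,\,\cdot\,)$ is not identically zero. Next, we choose
$x_2\in I_2$ of maximal value such that $B(x_1,x_2,\,\cdot\,,\ldots,\,\cdot\,)$ is not
identically zero, and so on. Then $B(x_1,\ldots,x_k)\ne0$, and for every $l$,
\begin{equation}\label{box}
B(x_1,\ldots,x_{l-1},x,\,\cdot\,,\ldots,\,\cdot\,)\;=\;0
\qquad\mbox{for all $x\in I_l$ with $vx>vx_l$.}
\end{equation}

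By Theorem~\ref{good}, some elementary extension $L^*$ of $L$ contains a good field
$E$ with $vx_1,\ldots,vx_k\in vE$. We interpret $B$ and the $I_l$ in $L^*$, where
(\ref{box}) still holds. For each $l$ there is $x'_l\in I_l\cap E$ with
$v(x_l-x'_l)>vx_l$. If $I_l$ is a ball, this holds because $E$ and $L^*$ have the same
residue field. If $I_l=N$, it is Lemma~\ref{basic}\,c). Applying (\ref{box}) for
$l=1,\ldots,k$ in turn, we find
\[B(x'_1,x'_2,\ldots,x'_k)\;=\;B(x_1,x'_2,\ldots,x'_k)\;=\;\ldots\;=\;
B(x_1,x_2,\ldots,x_k)\;\ne\;0 .\]
This contradicts (W4), and Theorem~\ref{MT} is proved. \qed

\subsection{Proofs of the corollaries}
{\bf Proof of Corollary~\ref{geom}.} The sequence
$0\to G\to\mathbb G_a^p\stackrel{\psi}{\to}\mathbb G_a\to0$ is exact for the \'etale
topology. Hence every $G$-torsor over an affine scheme is given by an equation
$\psi(X)=a$ with $a$ a regular function. By induction, $V$ is defined by a tower with
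$m=0$. So $V(K)\ne\emptyset$ by Theorem~\ref{MT}.

Over $K(t^{1/p})$ we have $\psi=(\sum_jt^{j/p}X_j)^p-X_0$, so $G$ becomes isomorphic to
$\mathbb G_a^{p-1}$. Therefore $V$ is smooth and geometrically irreducible. The
henselian field $K$ is large [K2]. Thus $V(K)$ is Zariski dense, which means that $K$
is existentially closed in $K(V)$. \qed

\medskip\noindent
{\bf Proof of Corollary~\ref{univ}.} a) By Theorem~\ref{MT}, a tower formula passes
from a model of $T$ to every submodel containing its parameters. By the standard
preservation theorem, it is equivalent modulo $T$ to a universal formula. Since $T$ is
recursive, such a formula can be found by enumerating proofs.

b) By a), the sentence $\sigma$ is equivalent modulo $T$ to an existential or a
universal sentence. Both fields are models of $T$, by Lemma~\ref{models}. The field
$\F_q(t)^h$ is existentially closed in $\F_q((t))$, by a theorem of Ershov quoted in
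[K2]. This also holds with the valuation predicate, because in both fields $\cO$ is
defined by $\exists y\,(y^2+y=tx^2)$, and its complement by
$\exists z\,(txz=1\wedge z\in\cO)$.

c) The reduction in b) is effective. Under (R4), the existential theory of the valued
field $\F_q((t))$ with a constant for $t$ is decidable [ADF]. The constants from
$\F_q$ can be removed by quantifying over a root of the minimal polynomial of a
generator, since all automorphisms of $\F_q$ extend to $\F_q((t))$ and fix $t$. \qed

\end{document}
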